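# Free subsets from large pcf, by limits of ultrafilters

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 The theorem, and limits of ultrafilters**

[We reprove the title theorem of Shelah's *pcf and infinite free subsets in an algebra* [Sh:513]: if $\mathrm{pp}(\aleph_\omega)>\aleph_{\omega_1}$, then every algebra on $\aleph_\omega$ with fewer than $\aleph_\omega$ functions has an infinite free subset. The general forms, for large rank and for long intervals, are included. The proof works only with linearly ordered ultraproducts. It uses no pcf generators, no localization theorem and no assumption on cardinal arithmetic.]

**§2 Deep ultrafilters give free sets**

[An ultrafilter is deep if it is an iterated limit of ultrafilters of smaller cofinality. Given deep ultrafilters, the supremum of one increasing chain of functions has a free set among its values.]

**§3 Large pcf gives deep ultrafilters**

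[Each hypothesis of the theorem allows us to keep taking limits.]

**§4 Lowering the cofinality of an ultraproduct**

[One classical lemma is used in §3. We include its proof, so that no result of pcf theory is assumed.]

## §1 The theorem, and limits of ultrafilters

Item numbers in [Sh:513] refer to the arXiv version of July 1998.

**1.1 Notation.** 1) $\mathfrak a$ is an infinite set of regular cardinals, $\kappa=|\mathfrak a|<\min\mathfrak a$ and $\lambda=\sup\mathfrak a$. Inequalities between functions without a subscript are pointwise.

2) For an ultrafilter $U$ on $\mathfrak a$, let $\mathrm{cf}(U)$ be the cofinality of the linear order $\Pi\mathfrak a/U$. Fewer than $\min\mathfrak a$ members of $\Pi\mathfrak a$ always have a strict pointwise bound, so $\mathrm{cf}(U)$ is a regular cardinal $\ge\min\mathfrak a$. For $\mathfrak b\subseteq\mathfrak a$, let $\mathrm{pcf}(\mathfrak b)=\{\mathrm{cf}(U):\mathfrak b\in U\}$.

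3) $\mathrm{pp}(\aleph_\omega)$ is the supremum of the cofinalities of $\prod_n\aleph_n/W$, for $W$ a nonprincipal ultrafilter on $\omega$.

4) The functions of an algebra $M$ are finitary, and $\mathrm{cl}_M(X)$ is the closure of $X$ under them.

**1.2 Definition.** For $\mathfrak b\subseteq\mathfrak a$, define by recursion on $\sup\mathrm{pcf}(\mathfrak b)$
$$\mathrm{rk}(\mathfrak b)=\sup\{\mathrm{rk}(\mathfrak c)+1:\mathfrak c\subseteq\mathfrak b,\ \sup\mathrm{pcf}(\mathfrak c)<\sup\mathrm{pcf}(\mathfrak b)\}.$$

**1.3 Theorem** (Shelah). 1) Let $M$ be an algebra on $\lambda$ with fewer than $\min\mathfrak a$ functions. If $\mathrm{rk}(\mathfrak a)\ge\kappa^+$, then

$(*)_M$ there are $\tau_0<\tau_1<\cdots$ in $\mathfrak a$ and $\alpha_n<\tau_n$ such that, with $\tau_{-1}=0$,
$$\alpha_n\notin\mathrm{cl}_M(\{\alpha_m:m>n\}\cup\tau_{n-1})\qquad(n<\omega).$$
In particular $\alpha_n\notin\mathrm{cl}_M\{\alpha_m:m\ne n\}$ for every $n$.

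2) Suppose $\mathfrak a$ has no last element, and
$$\{\mathrm{cf}(U):U\text{ contains every final segment of }\mathfrak a\}$$
includes an interval of regular cardinals of cardinality $\kappa^+$. Then $(*)_M$ holds for every $M$ as in (1). If $\mathrm{cf}(\lambda)=\aleph_0$, the $\tau_n$ can be taken cofinal in $\lambda$.

3) If $\mathrm{pp}(\aleph_\omega)>\aleph_{\omega_1}$, then every algebra $M$ on $\aleph_\omega$ with fewer than $\aleph_\omega$ functions satisfies $(*)_M$, with the $\tau_n$ among the $\aleph_k$.

**1.4 Remark.** These parts give 2.6(1), 2.8 and 2.7 of [Sh:513], respectively.

1) The rank $\mathrm{rk}'$ used there descends from $\mathfrak b$ to $\mathfrak b\cap\mathfrak b_\theta$, for a generator $\mathfrak b_\theta$, only when $\mathfrak b\setminus\mathfrak b_\theta\notin J_{<\theta}[\mathfrak a]$. By the definition of a generator, such a step has
$$\sup\mathrm{pcf}(\mathfrak b\cap\mathfrak b_\theta)\le\theta<\sup\mathrm{pcf}(\mathfrak b).$$
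Hence $\mathrm{rk}'\le\mathrm{rk}$.

2) The cofinal form of $(*)_M$ gives the property $\mathrm{IND}(\lambda)$ of that paper. Given $\langle\lambda_k:k<\omega\rangle$ increasing to $\lambda$, choose $k(n)$ with $\tau_n\le\lambda_{k(n)}$. Then keep an infinite set of indices so sparse that $\lambda_{k(n)}\le\tau_{n'-1}$ whenever $n<n'$ are kept.

**1.5 Discussion.** The plan of fixing one function in $\Pi\mathfrak a$ and extracting a free set by a pigeonhole argument on $\kappa^+$ is Shelah's [Sh:513, 2.3, 2.6]. Pereira [Pe] isolated from that proof the approachable free subset property, which Adolf and Ben-Neria [AB] study further. Our proof saves work in two places.

1) The auxiliary statement [Sh:513, 2.6(2)] controls the function on whole generators. This requires coherent cofinal families for the ideals $J_{\le\theta}[\mathfrak a]$. We bypass that statement and control the function only modulo some ultrafilters chosen in advance. For this it suffices that a well-ordered chain of length $\theta$ has only $\theta$ proper initial segments.

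2) The passage from $\mathrm{pp}(\aleph_\omega)>\aleph_{\omega_1}$ to large rank uses the localization theorem; see [Sh:513, 2.7], and compare [JeSh, 2.1(d)]. We replace localization by the case distinction in 3.1. If the instance we need were to fail, depth would be even easier to obtain.

Golshani [Go] avoids generators in a different problem, the upper bounds on $\aleph_\omega^{\aleph_0}$, under the assumption $2^{\aleph_0}<\aleph_\omega$.

**1.6 Fact.** Let $W$ be an ultrafilter on $I$, where $|I|\le\kappa$, and let $U_i$ $(i\in I)$ be ultrafilters on $\mathfrak a$. The ultrafilter
$$U=\lim\nolimits_WU_i=\{\mathfrak b\subseteq\mathfrak a:\{i:\mathfrak b\in U_i\}\in W\}$$
satisfies $\mathrm{cf}(U)=\mathrm{cf}(\prod_i\mathrm{cf}(U_i)/W)$.

*Proof.* This is standard; see [BM]. The diagonal map embeds $\Pi\mathfrak a/U$ into $\prod_i(\Pi\mathfrak a/U_i)/W$. Its range is cofinal, since any $|I|$ functions have a pointwise bound. Choosing a cofinal chain in each factor embeds $\prod_i\mathrm{cf}(U_i)/W$ cofinally into the same order. $\square_{1.6}$

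**1.7 Convention.** 1) We assume $\kappa^+<\min\mathfrak a$. This can be arranged by deleting $\min\mathfrak a$. The deletion preserves the hypotheses of 1.3; for the rank, induction gives $\mathrm{rk}(\mathfrak b)\le1+\mathrm{rk}(\mathfrak b\setminus\{\min\mathfrak a\})$.

2) We fix a filter $F$ on $\mathfrak a$, and $U,V$ range over ultrafilters extending $F$. For 1.3(1), take $F=\{\mathfrak a\}$. For 1.3(2), take the filter generated by the final segments.

**1.8 Definition.** By recursion on $\varepsilon$, call $U$ *$\varepsilon$-deep* if for every $\xi<\varepsilon$ there is a set $\mathcal V$ such that:

- (a) $|\mathcal V|\le\kappa$;
- (b) every $V\in\mathcal V$ is $\xi$-deep and has $\mathrm{cf}(V)<\mathrm{cf}(U)$;
- (c) every member of $U$ belongs to some $V\in\mathcal V$.

Every $U$ is $0$-deep, and an $\varepsilon$-deep ultrafilter is $\xi$-deep for all $\xi<\varepsilon$.

**1.9 Observation.** Let $0<\varepsilon<\kappa^+$. Suppose $\langle\mathrm{cf}(U_i):i<\omega\cdot\varepsilon\rangle$ is strictly increasing, and $U_{\omega\cdot\xi+n}$ is $\xi$-deep for $\xi<\varepsilon$ and $n<\omega$. Let $W$ be an ultrafilter containing all final segments of $\omega\cdot\varepsilon$. Then $U=\lim_WU_i$ is $\varepsilon$-deep, and $\mathrm{cf}(U)>\mathrm{cf}(U_i)$ for every $i$.

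*Proof.* Any $\mathrm{cf}(U_i)$ members of $\prod_j\mathrm{cf}(U_j)$ are bounded at every coordinate $j>i$. So $\mathrm{cf}(U)>\mathrm{cf}(U_i)$ by 1.6. For $\xi<\varepsilon$, take $\mathcal V=\{U_i:i\ge\omega\cdot\xi\}$. $\square_{1.9}$

## §2 Deep ultrafilters give free sets

In this section $M$ is an algebra on $\lambda$ with fewer than $\min\mathfrak a$ functions.

**2.1 Claim.** Let $\mathcal U$ be a set of at most $\kappa^+$ ultrafilters on $\mathfrak a$. There are $h\in\Pi\mathfrak a$ and sets $\mathfrak b_U\in U$, for $U\in\mathcal U$, with the following property. Put
$$\Gamma(\mathfrak b)=\{\tau\in\mathfrak a:h(\tau)\in\mathrm{cl}_M(h[\mathfrak b]\cup\sup(\mathfrak a\cap\tau))\}.$$
Then $\Gamma(\mathfrak b_V)\notin U$ whenever $U,V\in\mathcal U$ and $\mathrm{cf}(V)<\mathrm{cf}(U)$.

*Proof.* For $U\in\mathcal U$, fix an increasing cofinal sequence $\langle f^U_\alpha:\alpha<\mathrm{cf}(U)\rangle$ in $\Pi\mathfrak a/U$. Whenever a proper initial segment of it has a least upper bound, put one function representing that bound into $\mathcal F_U$. Thus $|\mathcal F_U|\le\mathrm{cf}(U)$.

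For $f\in\Pi\mathfrak a$, let
$$f^*(\tau)=\sup\bigl(\tau\cap\mathrm{cl}_M(\mathrm{Rang}(f)\cup\sup(\mathfrak a\cap\tau))\bigr).$$
This closure has cardinality less than $\tau$, so $f^*\in\Pi\mathfrak a$. For $U\in\mathcal U$, the set
$$\{f^*:f\in\mathcal F_V,\ V\in\mathcal U,\ \mathrm{cf}(V)<\mathrm{cf}(U)\}$$
has cardinality less than $\mathrm{cf}(U)$, because $\mathrm{cf}(U)$ is regular and exceeds $\kappa^+$. Let $g_U\in\Pi\mathfrak a$ bound it modulo $U$.

Any $\kappa^+$ functions have a pointwise bound. So we can choose a strictly increasing sequence $\langle h_\xi:\xi<\kappa^+\rangle$ in $\Pi\mathfrak a$, and indices $\alpha(U,\xi)$, such that for all $U\in\mathcal U$,
$$g_U<h_0,\qquad h_\xi\le_U f^U_{\alpha(U,\xi)}<h_{\xi+1}.$$
Let $h=\sup_\xi h_\xi\in\Pi\mathfrak a$.

Fix $U\in\mathcal U$, and let $\delta=\sup_\xi(\alpha(U,\xi)+1)<\mathrm{cf}(U)$. Then $h$ is the least upper bound modulo $U$ of $\langle f^U_\alpha:\alpha<\delta\rangle$.

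[Why? It is an upper bound by construction. If $g<_Uh$, we may assume $g<h$. Since $|\mathfrak a|=\kappa$, there is a single $\xi<\kappa^+$ with $g<h_\xi$. Hence $g<_Uf^U_{\alpha(U,\xi)}$.]

So $h$ agrees with some $f_U\in\mathcal F_U$ on a set $\mathfrak b_U\in U$. Finally, let $\mathrm{cf}(V)<\mathrm{cf}(U)$. As $h[\mathfrak b_V]\subseteq\mathrm{Rang}(f_V)$, we have $h\le f_V^*$ on $\Gamma(\mathfrak b_V)$. But $f_V^*\le_Ug_U<h$, so $\Gamma(\mathfrak b_V)\notin U$. $\square_{2.1}$

The operation $f^*$ is adapted from [Sh:513, 2.6]. The bracketed step is the familiar argument about characteristic functions of approachable models; compare [AB, §1] and [GoSh, 2.3].

**2.2 Theorem.** If there is an $\varepsilon$-deep ultrafilter for every $\varepsilon<\kappa^+$, then $(*)_M$ holds. Given $\mathfrak a_0\supseteq\mathfrak a_1\supseteq\cdots$ in $F$, we may also require $\tau_n\in\mathfrak a_n$.

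*Proof.* Start with one $\varepsilon$-deep ultrafilter for each $\varepsilon<\kappa^+$. Close this collection, in $\omega$ steps, under a choice of the sets $\mathcal V$ of 1.8 for $\xi<\kappa^+$. The result $\mathcal U$ has cardinality at most $\kappa^+$. Take $h$, $\mathfrak b_U$ and $\Gamma$ from 2.1.

We choose $\tau_n\in\mathfrak a_n$ by induction, preserving:

$(\oplus)_n$ for every $\varepsilon<\kappa^+$ there are an $\varepsilon$-deep $U\in\mathcal U$ and $\mathfrak b\in U$ such that
$$\tau_\ell\notin\Gamma(\{\tau_m:\ell<m<n\}\cup\mathfrak b)\quad\text{for all }\ell<n.$$

The choice of $\mathcal U$ gives $(\oplus)_0$. Assume $(\oplus)_n$, fix $\varepsilon$, and let $U,\mathfrak b$ be witnesses for $\varepsilon+1$. There is an $\varepsilon$-deep $V\in\mathcal U$ with $\mathfrak b\in V$ and $\mathrm{cf}(V)<\mathrm{cf}(U)$. By 2.1, the set $(\mathfrak b\cap\mathfrak a_n)\setminus\Gamma(\mathfrak b_V)$ belongs to $U$. Pick $\sigma_\varepsilon$ in it.

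If we put $\tau_n=\sigma_\varepsilon$, then $V$ and $\mathfrak b\cap\mathfrak b_V$ witness $(\oplus)_{n+1}$ for $\varepsilon$ and all smaller ordinals. Since $|\mathfrak a|=\kappa$, one value occurs as $\sigma_\varepsilon$ for unboundedly many $\varepsilon<\kappa^+$. Let that value be $\tau_n$.

The functions of $M$ are finitary, so $\tau_\ell\notin\Gamma(\{\tau_m:m>\ell\})$ for every $\ell$. As $\mathfrak b\subseteq\Gamma(\mathfrak b)$ always holds, the $\tau_n$ are distinct. Pass to an increasing subsequence and let $\alpha_n=h(\tau_n)$. Since $\tau_{n-1}\le\sup(\mathfrak a\cap\tau_n)$, this proves $(*)_M$. $\square_{2.2}$

## §3 Large pcf gives deep ultrafilters

**3.1 Claim.** Suppose $\{\mathrm{cf}(U):U\supseteq F\}$ includes an interval of regular cardinals of cardinality $\kappa^+$. Then there is an $\varepsilon$-deep ultrafilter for every $\varepsilon<\kappa^+$.

*Proof.* Let $R$ consist of the first $\kappa^+$ members of the interval, and let $\Lambda=\sup R$. Every subset of $R$ of size at most $\kappa$ is bounded in $R$. Put
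$$R_\varepsilon=R\cap\{\mathrm{cf}(U):U\text{ is }\varepsilon\text{-deep}\},$$
so that $R_0=R$. All index sets below have size at most $\kappa$.

*Case 1: for some $\mu\in R$, every ultraproduct of members of $R$ above $\mu$ has cofinality less than $\Lambda$.*

We show by induction on $\varepsilon<\kappa^+$ that $R_\varepsilon$ is unbounded in $R$. Let $\varepsilon>0$ and $\mu\le\nu\in R$. By the induction hypothesis, we can choose $U_i$ for $i<\omega\cdot\varepsilon$ as in 1.9, with cofinalities in $R$ above $\nu$. Their limit is $\varepsilon$-deep and has cofinality above $\nu$. By 1.6 and the case assumption, this cofinality is below $\Lambda$, so it lies in $R_\varepsilon$.

*Case 2: otherwise.*

We show by induction on $\varepsilon<\kappa^+$ that $R_\varepsilon$ includes a final segment of $R$. Let $\varepsilon>0$. Choose $\mu\in R$ such that every member of $R$ above $\mu$ lies in $\bigcap_{\xi<\varepsilon}R_\xi$. By the case assumption, there are $\lambda_i\in R$ above $\mu$, for $i\in I$, and an ultrafilter $W$ with $\mathrm{cf}(\prod_i\lambda_i/W)\ge\Lambda$.

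Let $\theta\in R$ be above all the $\lambda_i$. We show that $\theta\in R_\varepsilon$. Lemma 4.1 gives regular $\theta_i\in(\mu,\lambda_i]$ with $\mathrm{cf}(\prod_i\theta_i/W)=\theta$. For $i\in I$ and $\xi<\varepsilon$, choose a $\xi$-deep $U_{i,\xi}$ of cofinality $\theta_i$. Let $W'$ be an ultrafilter on $\varepsilon$ containing $[\xi,\varepsilon)$ for every $\xi<\varepsilon$, and put
$$U_i=\lim\nolimits_{W'}U_{i,\xi},\qquad U=\lim\nolimits_WU_i.$$
The constant functions are cofinal in ${}^\varepsilon\theta_i$. So 1.6 gives $\mathrm{cf}(U_i)=\theta_i$, and then $\mathrm{cf}(U)=\theta$. For each $\xi<\varepsilon$, the set $\{U_{i,\eta}:i\in I,\ \xi\le\eta<\varepsilon\}$ is as required in 1.8. Thus $U$ is $\varepsilon$-deep. $\square_{3.1}$

The next claim is needed only for 1.3(1).

**3.2 Claim.** If $F=\{\mathfrak a\}$ and $\mathrm{rk}(\mathfrak a)\ge\kappa^+$, then there is an $\varepsilon$-deep ultrafilter for every $\varepsilon<\kappa^+$.

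*Proof.* For $\alpha\le\mathrm{rk}(\mathfrak b)$, let
$$s(\mathfrak b,\alpha)=\min\{\sup\mathrm{pcf}(\mathfrak c):\mathfrak c\subseteq\mathfrak b,\ \mathrm{rk}(\mathfrak c)\ge\alpha\}.$$
This is nondecreasing in $\alpha$. The ordinal power $\omega^\varepsilon$ is below $\kappa^+$ when $\varepsilon$ is, so it suffices to prove by induction on $\varepsilon<\kappa^+$:

$(\otimes)_\varepsilon$ if $\mathrm{rk}(\mathfrak b)\ge\alpha+\omega^\varepsilon$, then $\mathfrak b$ belongs to an $\varepsilon$-deep $U$ with $\mathrm{cf}(U)>s(\mathfrak b,\alpha)$.

For $\varepsilon=0$, Definition 1.2 gives $s(\mathfrak b,\alpha)<\sup\mathrm{pcf}(\mathfrak b)$, as needed.

Let $\varepsilon>0$. Define a continuous sequence $\langle\beta_i:i<\omega\cdot\varepsilon\rangle$ by $\beta_0=\alpha$ and $\beta_{i+1}=\beta_i+\omega^\xi$ for $i=\omega\cdot\xi+n$. For such $i$, induction gives $\beta_i\le\alpha+\omega^\xi\cdot(n+1)<\alpha+\omega^\varepsilon$.

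Choose $\mathfrak c_i\subseteq\mathfrak b$ attaining the minimum in $s(\mathfrak b,\beta_{i+1})$. By $(\otimes)_\xi$, it belongs to a $\xi$-deep $U_i$ with
$$s(\mathfrak b,\beta_i)\le s(\mathfrak c_i,\beta_i)<\mathrm{cf}(U_i)\le s(\mathfrak b,\beta_{i+1}).$$
So the cofinalities $\mathrm{cf}(U_i)$ strictly increase, and the limit given by 1.9 is as required. $\square_{3.2}$

**3.3 Proof of Theorem 1.3.** 1) Combine 3.2 and 2.2.

2) Combine 3.1 and 2.2. If $\mathrm{cf}(\lambda)=\aleph_0$, use final segments $\mathfrak a_n$ whose minima tend to $\lambda$.

3) Choose $k\ge1$ such that $M$ has at most $\aleph_k$ functions, and let $\mathfrak a=\{\aleph_n:k<n<\omega\}$. By hypothesis, some ultrafilter $W$ on $\mathfrak a$ has cofinality above $\aleph_{\omega_1}$.

Let $\theta\in(\aleph_\omega,\aleph_{\omega_1})$ be regular. Lemma 4.1, with $\mu=\aleph_k$, gives $\theta_i\in\mathfrak a$ with $\mathrm{cf}(\prod_i\theta_i/W)=\theta$. By 1.6, the $W$-limit of the principal ultrafilters at the $\theta_i$ has cofinality $\theta$. This limit is nonprincipal, since $\theta\notin\mathfrak a$. So part (2) applies. $\square_{1.3}$

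## §4 Lowering the cofinality of an ultraproduct

The following is Shelah's "no holes" lemma for ultrafilters; see [Sh:g, Ch. II, §1] and [BM, §2]. Neither the statement nor the method is new. The proof uses nothing from the preceding sections.

**4.1 Lemma.** Let $W$ be an ultrafilter on $I$, let $\mu\ge|I|$ be an infinite cardinal, and let $\lambda_i>\mu$ be regular for $i\in I$. If $\theta$ is regular and $\mu^+<\theta<\mathrm{cf}(\prod_i\lambda_i/W)$, then there are regular $\theta_i\in(\mu,\lambda_i]$ with $\mathrm{cf}(\prod_i\theta_i/W)=\theta$.

*Proof.* Let $\rho=\mu^+$. For each $\delta<\theta$ of cofinality $\rho$, fix a cofinal $C_\delta\subseteq\delta$ of order type $\rho$. Choose a $<_W$-increasing sequence $\langle f_\alpha:\alpha<\theta\rangle$ in $\prod_i\lambda_i$ such that
$$\sup\{f_\gamma:\gamma\in C_\delta\cap\alpha\}<_Wf_\alpha\quad\text{whenever }\alpha\in C_\delta.$$
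This is possible because these pointwise suprema lie in the product, and at each stage at most $\theta$ functions must be dominated. Call $g:I\to\mathrm{Ord}$ a *bound* if $f_\alpha\le_Wg$ for all $\alpha<\theta$.

$(*)_1$ Given sets of ordinals $S_i$ of size at most $\mu$, there is $\alpha<\theta$ such that every $s\in\prod_iS_i$ with $f_\alpha\le_Ws$ is a bound.

[Why? Otherwise, for each $\alpha$ choose $s_\alpha\in\prod_iS_i$ and $\beta(\alpha)$ with $f_\alpha\le_Ws_\alpha<_Wf_{\beta(\alpha)}$. Take $\delta<\theta$ of cofinality $\rho$ closed under $\beta$. For $\alpha\in C_\delta$, choose $\alpha'\in C_\delta$ above $\beta(\alpha)$, and a coordinate $i$ with
$$\sup_{\gamma\in C_\delta\cap\alpha}f_\gamma(i)<f_\alpha(i)\le s_\alpha(i)<f_{\alpha'}(i).$$
One $i$ serves for $\rho$ many $\alpha$. Thin these out, keeping $\rho$ many, so that $\alpha_1<\alpha_2$ implies $\alpha_1'<\alpha_2$. Then $s_{\alpha_1}(i)<f_{\alpha_1'}(i)<s_{\alpha_2}(i)$, contradicting $|S_i|<\rho$.]

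$(*)_2$ There is a $\le_W$-least bound.

[Why? Suppose not. We choose bounds $g_\xi$ for $\xi<\rho$. At stage $\xi$, put
$$S_i^\xi=\{\lambda_i\}\cup\{g_\eta(i):\eta<\xi\},\qquad p^\xi_\alpha(i)=\min(S^\xi_i\setminus f_\alpha(i)).$$
Take $\alpha_\xi$ from $(*)_1$ for these sets. For every $\alpha\ge\alpha_\xi$, the function $p^\xi_\alpha$ is a bound, and it is $\le_W$-least among the bounds in $\prod_iS_i^\xi$. Its class therefore does not depend on such $\alpha$. Let $g_\xi$ be a bound strictly below that class.

Now take $\alpha<\theta$ above all the $\alpha_\xi$. Then $p_\alpha^{\xi+1}\le_Wg_\xi<_Wp_\alpha^\xi$ for every $\xi<\rho$. But each $p_\alpha^\xi(i)$ is nonincreasing in $\xi$, and $|I|<\rho$. So $p^\xi_\alpha$ is eventually independent of $\xi$, a contradiction.]

Let $g$ be a least bound, chosen with $0<g(i)\le\lambda_i$. Let $S_i$ be cofinal in $g(i)$, of order type $\theta_i=\mathrm{cf}(g(i))$. Every $f_\alpha$ is $\le_W$ some member of $\prod_iS_i$, and no member of $\prod_iS_i$ is a bound. Hence $\mathrm{cf}(\prod_i\theta_i/W)=\theta$. By $(*)_1$, the same two facts force $\theta_i>\mu$ on a set in $W$. Outside that set, replace $\theta_i$ by $\lambda_i$. $\square_{4.1}$
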